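\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\title{Detection of the Eudave-Mu\~noz knots by $A$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ni and Zhang found a one-parameter family of hyperbolic knots, each detected by its knot Floer homology together with its $A$-polynomial. We prove the same for every Eudave-Mu\~noz knot, that is, for every hyperbolic knot in $S^3$ with a non-integral toroidal surgery. For a three-parameter subfamily, which contains the knots of Ni and Zhang and the $(-2,3,7)$-pretzel knot, we show that the $A$-polynomial alone suffices. We also give explicit equations for the $A$-polynomial curves of all Eudave-Mu\~noz knots.
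\end{abstract}

\section{Introduction}

It is natural to ask which knots in $S^3$ can be recognized from their $A$-polynomials. The unknot can be \cite{BZ2,DG}. Ni and Zhang \cite{NZ} proved that the $A$-polynomial and knot Floer homology together detect each torus knot, and each member of a family $k(l_*,-1,0,0)$, $l_*>1$, of hyperbolic knots. Baldwin and Sivek \cite{BS3} sharpened the first result: the $A$-polynomial separates torus knots from all other knots, and they determined which torus knots it detects. To our knowledge the second result has not been improved, and no hyperbolic knot was known to be detected by its $A$-polynomial alone.

The knots $k(l_*,-1,0,0)$ belong to the family $k(l,m,n,p)$ of Eudave-Mu\~noz \cite{EM1}, which consists of all hyperbolic knots with a non-integral toroidal surgery \cite{GL3}. The slope $r$ of that surgery is half-integral. We first extend the theorem of Ni and Zhang to the whole family.

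\begin{thm}\label{main1}
Let $J$ be any Eudave-Mu\~noz knot. If $K$ is a fibred knot with the same genus and the same $A$-polynomial as $J$, then $K=J$. In particular $J$ is detected by its knot Floer homology and its $A$-polynomial.
\end{thm}

For many of these knots no second invariant is needed.

\begin{thm}\label{main2}
Let $J$ be an Eudave-Mu\~noz knot with toroidal slope $r$. Suppose that $J=k(l,m,0,p)$ with $2p-1$ dividing $l$, or that one of the two surgeries $r\pm\frac12$ on $J$ is a lens space. Then $J$ is detected by its $A$-polynomial. In fact $J$ is the only nontrivial knot whose $A$-polynomial divides $A_J$.
\end{thm}

This covers every $k(l,m,0,0)$, and so all the knots of Ni and Zhang, including the $(-2,3,7)$-pretzel knot $k(2,-1,0,0)$. Both theorems rest on the following.

\begin{thm}\label{main3}
Let $J$ be any Eudave-Mu\~noz knot. If $K$ is a nontrivial knot which is not a satellite, and $A_K$ divides $A_J$, then $K=J$.
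\end{thm}

One expects the $A$-polynomial alone to detect every Eudave-Mu\~noz knot. We do not prove this. By Theorem~\ref{main3} and Lemma~\ref{winding}, a counterexample would be a satellite each of whose non-satellite companions either has winding number zero, or is $J$ itself with winding number one.

As in \cite{NZ}, we show that a hyperbolic knot $K$ with $A_K\mid A_J$ has a toroidal $r$-surgery, and then apply \cite{GL3}. The argument of \cite{NZ} needs the $r$-surgery on $J$ to have no irreducible representations, which fails in general (compare \cite{SZ}). We use instead a volume inequality at ideal points, proved in Section~\ref{Apoly}. Section~\ref{knots} gives a presentation of the knot groups. In Section~\ref{curves} we compute the $A$-polynomial curves, and in Section~\ref{distinguish} we recover the knot from their boundary slopes; this replaces the use of the genus in \cite{NZ}. The theorems are proved in Sections~\ref{proof3} and~\ref{proof12}.

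Several ideas are borrowed. Deducing birationality from volume rigidity is due to Dunfield \cite{Du}, and a volume gap at ideal points, for cusped manifolds, to Francaviglia and Savini \cite{FS}. Ideal points dual to twice-punctured tori were studied by Wang \cite{Wa}, following Paoluzzi and Porti \cite{PP}. The exclusion of satellites by instanton homology follows Baldwin and Sivek \cite{BS2,BS3}.

Throughout, $A_K(x,y)$ is the version of the polynomial of \cite{CCGLS} used in \cite{NZ,BS3}, for which the component of reducible characters is discarded. Numbered references to \cite{NZ} are to its 2014 arXiv version.

\section{Some properties of $A$-polynomials}\label{Apoly}

Let $M_K$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$, and let $D_K\subset\C^*\times\C^*$ be the zero set of $A_K$. It is invariant under $x\mapsto-x$, and it is nonempty if $K$ is nontrivial \cite{BZ2,DG}.

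A \emph{curve of representations} is a smooth projective curve $Z$ with an absolutely irreducible representation $\rho\colon\pi_1M_K\to SL_2(\C(Z))$ that is diagonal and nonconstant on $\pi_1\partial M_K$. The \emph{eigenvalue} of a peripheral element is its upper left entry, and $x,y$ are the eigenvalues of $\mu,\lambda$. The components of $D_K$ are exactly the images of such curves. If $x$ or $y$ has a zero or a pole at $z\in Z$, then exactly one slope has a finite nonzero eigenvalue at $z$. We call it the \emph{slope of $z$}. It is a boundary slope \cite{CCGLS}, and the set of slopes that occur depends only on the image of $Z$.

\begin{lem}[{\cite[Lemma 2.7, Proposition 2.8]{NZ}}]\label{sat}
Let $K$ be a satellite with companion $C$, pattern knot $P$ and winding number $w$. Then $A_P\mid A_K$. If $w\ne0$, then $D_K$ contains $\{(x,\bar y^w):(x^w,\bar y)\in D_C\}$.
\end{lem}

Let $\Vol(\xi_0,\dots,\xi_3)$ be the signed volume of the ideal tetrahedron spanned by four points of $\C\PP^1$, and zero if two of them coincide. This is a cocycle bounded by $v_3$, the volume of the regular ideal tetrahedron. It is a continuous function of the cross-ratio, vanishing at $0,1,\infty$.

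Given $(Z,\rho)$, triangulate $M_K$ and cone off its boundary. Assign points $\xi(p)\in\PP^1(\C(Z))$ equivariantly to the lifted vertices, sending the cone point fixed by $\pi_1\partial M_K$ to $\infty$. Summing $\Vol$ over the tetrahedra gives a continuous function $V\colon Z\to\mathbb R$, the volume of the representation, which is independent of the choices. Away from finitely many points,
\begin{equation}\label{schlafli}
dV=c_0\,(\log|x|\,d\arg y-\log|y|\,d\arg x)
\end{equation}
for a universal constant $c_0$; see \cite[Section 4]{CCGLS} and \cite{Du}.

Now let $K$ be hyperbolic, $r$ a half-integral slope, $M=M_K$ and $N=M(r)$. Let $\kappa$ be the eigenvalue of $r$, and $\sigma$ that of a class $\gamma$ of slope $r\pm\frac12$. Call $z\in Z$ an \emph{$r$-point} if $\kappa(z)=\pm1$ and $x(z)\ne\pm1$, the values $x(z)=0,\infty$ being allowed. Call it \emph{simple} if also $|\ord_z\sigma|\le1$.

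Fix a simple $r$-point $z$. Let $\B$ be the Bruhat--Tits tree of the valuation at $z$, and $\mathcal L\subset\B$ the line with ends $0,\infty$. The class $r$ fixes $\mathcal L$ and acts trivially on the links of its vertices. A class at distance one from $r$ translates $\mathcal L$ by $2|\ord_z\sigma|$. If this number is zero, the fixed set of that class is exactly $\mathcal L$, since $\sigma(z)\neq\pm1$.

A \emph{labelled surface} is a two-sided surface $F\subset M$ with an equivariant labelling, by vertices of $\B$, of the regions into which its preimage cuts $\widetilde M$. We require that:
\begin{itemize}
\item adjacent regions have adjacent labels;
\item $\partial F$ consists of $2|\ord_z\sigma|$ curves of slope $r$;
\item the regions along the boundary plane fixed by $\pi_1\partial M$ are labelled by consecutive vertices of $\mathcal L$, or by one vertex of $\mathcal L$ if $\partial F=\emptyset$.
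\end{itemize}
Write $\widehat F\subset N$ for the capped-off surface.

\begin{lem}\label{surface}
There is a labelled surface $F$, possibly empty, such that $\widehat F$ is incompressible in $N$ and has no sphere components.
\end{lem}

\begin{proof}
Labelled surfaces exist: pull back the midpoints of edges under a suitable equivariant map $\widetilde M\to\B$. Compressing, or deleting spheres and boundary-parallel tori, gives labelled surfaces again. Choose $F$ to minimize first $\sum(2-\chi)^2$, summed over the components, and then the number of components. Then $F$ is incompressible in $M$ and its closed components are essential.

We use \cite[Theorem 1]{Wu} and \cite[Theorem 2.4.3]{CGLS} in the following form. If a closed essential surface in $M$ compresses in two fillings at distance at least two, then an annulus joins it to a slope on $\partial M$ at distance at most one from both. Every closed surface compresses in $S^3$, so we obtain:

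\smallskip
$(*)$ \emph{A closed component of $F$ that compresses in $N$ is joined by an annulus to a slope $\gamma_1$ with $\Delta(\gamma_1,r)=1$.}
\smallskip

Suppose first that $\ord_z\sigma=\pm1$. Then $\gamma_1$ fixes no vertex of $\B$, so by $(*)$ the closed components of $F$ are incompressible in $N$. For homological reasons both curves of $\partial F$ lie on one component $F_0$, which separates $M$ into two pieces $H_1,H_2$. The condition on the labels prevents $F_0$ from being a boundary-parallel annulus. So $F_0$ is essential and has positive genus.

We claim that $\partial H_1$ compresses in $H_1$. Write $S^3=H_1\cup(H_2\cup_{A}Y)$, where $Y$ is a solid torus around which the annulus $A=H_2\cap\partial M$ winds twice. The annulus $A$ is incompressible on both sides. It is not $\partial$-compressible in $Y$, nor in $H_2$, because $F_0$ is $\partial$-incompressible. A compressing disk for the boundary of $H_2\cup Y$ could therefore be moved off $A$. It would then compress $F_0$ or the annulus $\partial Y-A$, which is impossible. Since $\partial H_1$ compresses in $S^3$, the claim follows. The same holds for $H_2$. By Jaco's handle addition lemma \cite{Ja}, $\widehat F_0$ is incompressible on both sides.

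Now suppose that $\ord_z\sigma=0$ and that $F$ compresses in $N$. Let $M_0$ be the piece of $M-F$ containing $\partial M$. Then $M_0(r)$ has compressible boundary. By $(*)$ there is an annulus $A\subset M_0$ from $\gamma_1$ to some component $F_1$ of $F$. The label on the far side of the corresponding lift of $F_1$ is fixed by $\gamma_1$. Hence it lies on $\mathcal L$ and is fixed by $\pi_1\partial M$.

Let $Y$ be a regular neighborhood of $\partial M\cup A\cup F_1$ in $M_0$, and give its lift this label. We get a labelled surface $F'$ in which $F_1$ is replaced by the frontier of $Y$, a surface homeomorphic to $F_1$. As $\Delta(\gamma_1,r)=1$, the filling $Y(r)$ is a collar of $F_1$, so $M_0-Y\cong M_0(r)$. Thus $F'$ compresses in $M$, contrary to minimality. (Compare \cite[Section 1.6]{CGLS} and \cite[Section 4]{BZ1}.)
\end{proof}

\begin{prop}\label{gap}
At a simple $r$-point we have $|V(z)|\le v_3\|N\|$, where $\|N\|$ is the simplicial volume. Suppose that $N$ is hyperbolic and $|V(z)|=\vol N$. Then $\ord_z\sigma=0$, a conjugate of $\rho$ is regular at $z$, and its value there induces a discrete faithful representation $\pi_1N\to PSL_2(\C)$ of volume $V(z)$.
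\end{prop}

\begin{proof}
Take $F$ from Lemma~\ref{surface}. We first build a cocycle on $N$, in the manner of \cite{BB}. The group of a piece of $M-F$ fixes a vertex of $\B$ and acts on its link, a complex projective line. The boundary curves of slope $r$ act trivially there. So the action factors through the group of the corresponding piece of $N-\widehat F$, and this group injects into $\pi_1N$.

Call the lifts of $\widehat F$ to $\widetilde N$ \emph{walls}. We have obtained, equivariantly, a projective line $\PP_R$ for each complementary region $R$, and a point $\xi_R(\Pi)\in\PP_R$ for each wall $\Pi$ adjacent to $R$, namely the direction of the neighboring label. Assign each wall to one of its sides, and choose equivariant Borel maps $\xi_R\colon R\to\PP_R$. For $p\notin R$ put $\xi_R(p)=\xi_R(\Pi)$, where $\Pi$ is the wall of $R$ facing $p$. Define
$$\theta(p_0,\dots,p_3)=\sum_R\Vol\big(\xi_R(p_0),\dots,\xi_R(p_3)\big).$$
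The term of $R$ vanishes if two of the points lie behind the same wall of $R$. Hence at most one term is nonzero, and $\theta=0$ whenever a wall separates two of the points from the other two. So $\theta$ is a $\pi_1N$-invariant cocycle bounded by $v_3$.

We claim that $\langle\theta,[N]\rangle=V(z)$, which gives the inequality. Triangulate $N$, with $M$ as a subcomplex, so finely that each lifted simplex meets at most one wall. For a vertex $p$ of $\widetilde M$ in a region labelled $v$, let $\xi(p)$ be an end of $\B$ that leaves $v$ in a generic direction. Take that direction as $\xi_R(p)$.

The value at $z$ of the volume of four ends is the sum, over all vertices of $\B$, of the volume of the four directions there. For a simplex of $M$, only the labels of the one or two regions containing its vertices can contribute, and the result is $\theta$. In the same way a cone simplex contributes $\theta(\infty,p_0,p_1,p_2)$, where $\xi_R(\infty)$ is the direction of the end $\infty$ of $\mathcal L$. But $\theta(\infty,\cdot,\cdot,\cdot)$ is a $\gamma$-invariant primitive of $\theta$ on the lifted filling solid torus. So the cone simplices contribute the same total as the simplices of that solid torus. This proves the claim.

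Now let $N$ be hyperbolic. If $F=\emptyset$, then $\pi_1M$ fixes a vertex, and $V(z)$ is the volume of the residual representation of $\pi_1N$. The conclusion is then the Gromov--Thurston--Goldman rigidity theorem \cite[Theorem 6.1]{Du}. It remains to show that $|V(z)|<\vol N$ when $F\ne\emptyset$.

Since $H^1(N;\mathbb Z/2)=0$, a component of $\widehat F$ is neither a fiber nor a semi-fiber, so it is quasi-Fuchsian \cite{Bo,Th}. Let $O^\pm\subset\C\PP^1$ be the two disks bounded by the limit set of a wall, with $\infty\in O^-$. Choose two points of $O^+$ at distance more than $\operatorname{diam}(O^+)/\sqrt3$. One of the two equilateral triangles based on them has its apex in $O^-$. Adding $\infty$ gives a regular ideal tetrahedron with two vertices in each disk.

Let $\Delta_T$ be the compact regular simplex with the same center and axes, and radius $T$. Then $\theta(g\Delta_T)=0$ for all large $T$ and all $g$ in a fixed neighborhood of the identity. Thurston's smearing \cite[Section 6.2]{Th} expresses $\langle\theta,[N]\rangle\vol\Delta_T/\vol N$ as a signed average of $\theta(g\Delta_T)$ over $g\in\pi_1N\backslash\mathrm{Isom}\,\mathbb H^3$. This average is at most $(1-\epsilon)v_3$ in absolute value, for some $\epsilon>0$ independent of $T$. Since $\vol\Delta_T\to v_3$, we get $|V(z)|\le(1-\epsilon)\vol N$.
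\end{proof}

The next lemma is used only for Theorem~\ref{main2}.

\begin{lem}\label{instanton}
Let $K$ be a nontrivial knot and $u/v\ne0,\infty$ a slope. Suppose that every point of $D_K$ with $x^uy^v=1$ has $x=\pm1$. Then $K$ is fibred, and $\Delta_K(t)=1-t+O(t^2)$ up to a unit.
\end{lem}

\begin{proof}
By \cite[Theorem 2.1, Corollary 2.3]{BS3} (see also \cite{BS2}), the conclusion holds whenever $Y=M_K(u/v)$ has framed instanton homology of dimension $|u|$. Since $\chi(I^\#(Y))=|u|$ \cite{Sc}, we need only an upper bound.

Let $\mathcal P$ be the set of pairs $(x,y)$ on the unit torus that come from irreducible $SU(2)$ representations of $\pi_1M_K$. All but finitely many of them lie on $D_K$. They stay away from $x=\pm1$, because every representation near a central one is abelian. So some neighborhood of the circle $x^uy^v=1$ contains only finitely many points of $\mathcal P$.

Let $\exp(\sqrt{-1}\,\phi)$ be the eigenvalue of a slope dual to $u/v$, and let $C_\epsilon$ be the curve $x^uy^v=\exp(\sqrt{-1}\,\epsilon\sin\phi)$. For small $\epsilon$, these curves meet each other only at two points, where $x=\pm1$. So we can choose a small $\epsilon$ for which $C_\epsilon$ misses $\mathcal P$ and the points $(x,1)$ with $\Delta_K(x^2)=0$. It meets $y=1$ transversely in $|u|$ points.

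There is a holonomy perturbation along the core of the surgery whose critical points are the representations of $\pi_1M_K$ with boundary values on $C_\epsilon$. Its Hessian has as kernel the solutions of the linearized conditions \cite{BD,He,KM}. These representations are all abelian. They form central points and conjugacy $2$-spheres, of total homological rank $|u|$.

On a sphere, $\Delta_K(x^2)\ne0$ gives $H^1(M_K;\mathfrak{su}_2)=\mathbb R$, and transversality removes this direction. The central points are nondegenerate for $\epsilon=0$, hence for small $\epsilon$. The perturbed functional is therefore Morse--Bott, and $\dim I^\#(Y)\le|u|$ as in \cite[Section 4]{BS1}.
\end{proof}

\section{The knots $k(l,m,n,p)$}\label{knots}

The parameters satisfy $np=0$ and $|l|\geq2$. We always impose the remaining restrictions that make the knot hyperbolic:
$$\begin{array}{ll}
m\ne0,\quad (l,m)\ne\pm(2,1),\quad (m,n)\ne(1,0),(-1,1)&\text{if }p=0,\\
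m\ne0,1,\quad (l,m,p)\ne(-2,-1,0),(2,2,1)&\text{if }n=0.
\end{array}$$
We recall some facts from \cite{EM1,EM2} and \cite[Section 4]{NZ}. The knot $J=k(l,m,n,p)$ is fibred, and its meridian is not a boundary slope. It has exactly one non-integral toroidal slope $r$, and $M_J(r)$ is a graph manifold. The mirror images of $k(l,m,n,0)$ and $k(l,m,0,p)$ are $k(-l,-m,1-n,0)$ and $k(-l,1-m,0,1-p)$. So, up to mirror image, $l\ge2$.

\begin{thm}[\cite{GL3}]\label{GL}
A hyperbolic knot with a non-integral toroidal surgery is one of the knots $k(l,m,n,p)$.
\end{thm}

For $l\ge2$ put
$$(h,e)=\pm\big(m(1-2p)+p,\ 1-2p\big),\qquad q=|4mn-2m+1|,\qquad f=\pm(2n-1),$$
with the signs chosen so that $h>0$ and $ef<0$. Define $i,j,j'$ by
\begin{equation}\label{params}
e=(l-1)h-i,\qquad f=j-j',\qquad q=j+j'.
\end{equation}
The restrictions above make $i,j,j'$ positive, and a direct check gives
\begin{equation}\label{adm}
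qe+2hf=\pm1,\qquad \min(|e|,|f|)=1.
\end{equation}
Call a quintuple $(l,h,i,j,j')$ of positive integers \emph{admissible} if $l\geq2$ and (\ref{adm}) holds, with $e,f,q$ given by (\ref{params}). Then $ef<0$, $q\ge3$ and $|e|\le h$. Moreover each of the pairs $(h,i)$, $(h,e)$, $(j,j')$, $(q,f)$ is coprime.

The next proposition restates the tangle description of these knots in algebraic form. It is our only use of that description.

\begin{prop}\label{group}
The group of $J$ is
$$\langle a,b,c,d\mid c^{-2}=b^ia^{l-1},\quad d^{-j'}=a^lc,\quad d^{-j}=cb^{i+h}\rangle .$$
The elements $\gamma=b^{-i}d^{j'}$ and $\gamma'=a^{l-1}d^{-j}$ are peripheral, with slopes $r\pm\frac12$ in some order. We have $\mu=\gamma\gamma'$ and $r=\gamma^{-1}\gamma'$.
\end{prop}

\begin{proof}
By \cite{EM1,GL3} (see also \cite{MPR}), $M_J$ is the double branched cover of the pentangle with four of its five holes filled by rational tangles. The slopes $r$ and $r\pm\frac12$ are the three fillings of the last hole that group these tangles into two pairs. The four tangles are those listed in \cite[Section 4]{NZ} for the branch set of $M_J(r)$. Up to sign, their fractions are $l$ and $(i+h)/h$ on one side, and $2$ and $q/j$ or $q/j'$ on the other.

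The two sides meet in a disk crossed by four strands, whose meridians are involutions $\epsilon_1,\dots,\epsilon_4$ in the orbifold group. The disk lifts to a twice-punctured torus, whose group is generated by the elements $\epsilon_k\epsilon_{k+1}$, $k\in\mathbb Z/4$.

One side consists of two rational tangles joined by a strand, with meridian $\iota$. It lifts to a handlebody whose group is free on two cores $g_1,g_3$, both inverted by $\iota$. We have
$$\epsilon_1=P_1\iota,\qquad \epsilon_2=Q_1^{-1}\iota,\qquad\epsilon_3=P_3\iota,\qquad\epsilon_4=Q_3^{-1}\iota,$$
where $P_k,Q_k$ are powers of $g_k$ whose exponents are, in some order, the denominator of the fraction and the numerator minus the denominator. The other side is the same, with indices shifted by one. Computing $\epsilon_k\epsilon_{k+1}$ on both sides, van Kampen's theorem gives the relations
\begin{equation}\label{cyclic}
Q_{k-1}P_kQ_kP_{k+1}=1\qquad(k\in\mathbb Z/4),
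\end{equation}
any one of which follows from the other three. The three fillings kill $r=P_1Q_1P_3Q_3$, $\gamma=P_3^{-1}Q_4$ and $\gamma'=Q_1P_4^{-1}$. Writing $(g_1,g_2,g_3,g_4)=(a,c,b,d)$, the pairs $(P_k,Q_k)$ are
$$(a,a^{l-1}),\qquad(c,c),\qquad(b^i,b^h),\qquad(d^j,d^{j'}).$$
The order within the third pair is fixed by the requirement that filling the first side along the fiber of the second gives a lens space of order $|2p-1|=|e|$ \cite[Section 4]{NZ}. The order within the fourth is then fixed by $H_1(S^3)=0$, since killing $\gamma\gamma'$ leaves homology of order $|qe+2hf|$.
\end{proof}

\begin{rem}
Abelianizing gives $|2r|=2l(i+h)q-ef$, which agrees with the slope formula of \cite{EM2}. For the $(-2,3,7)$-pretzel knot the quintuple is $(2,1,2,2,1)$, and Proposition~\ref{points} below returns the known boundary slopes $16$, $37/2$, $20$, up to mirror image.
\end{rem}

\begin{lem}\label{normal}
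In Proposition~\ref{group} we may take an admissible quintuple for which $e>0$ implies $l\ge3$ and $h\ge2$.
\end{lem}

\begin{proof}
The relations (\ref{cyclic}) keep their form if we reverse the cyclic order, invert the generators and exchange $P$ with $Q$. If $h=1$, the reversal $k\mapsto4-k$ gives the quintuple $(i+1,1,l-1,j',j)$. It exchanges $\gamma$ with $\gamma'$ and changes $(e,f)$ to $(-e,-f)$. If $l=2$, the reversal $k\mapsto3-k$ gives $(2,j,j',h,i)$. It conjugates $\gamma$ and $\gamma'$ by $b^i$ and changes $(e,f)$ to $(f,e)$. In both cases the new quintuple is admissible and $e$ has changed sign.
\end{proof}

\section{The $A$-polynomials of $k(l,m,n,p)$}\label{curves}

Fix $J$ and an admissible quintuple for it. Let $\sigma,\tau$ be the eigenvalues of $\gamma,\gamma'$. They are coordinates on $\C^*\times\C^*$, with $x=\sigma\tau$ and $\kappa=\tau/\sigma$.

Write $\{\zeta\}=\zeta-\zeta^{-1}$, and let $[k]_t$ be the polynomial in $t=\zeta+\zeta^{-1}$ equal to $\{\zeta^k\}/\{\zeta\}$. Its roots are simple, and $[k]_t$, $[k']_t$ have no common root when $k,k'$ are coprime. If $g\in SL_2$ has trace $t$, the traceless part of $g^k$ is $[k]_t$ times that of $g$. For variables $\alpha,\beta,\delta$ we abbreviate $[k]_\delta$ to $[k]$, and put
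$$\Lambda=[l]_\alpha,\qquad U=[l-1]_\alpha,\qquad W=\frac{[i]_\beta}{[h]_\beta},\qquad \Phi=-\frac{\Lambda[j']}{[f]},\qquad\Psi=-\frac{\Lambda[j]}{[f]}.$$
Consider the equations
\begin{gather}
\Lambda\,[h]_\beta+[i+h]_\beta=0,\label{E1}\\
U\,[j']=W\,[j],\label{E2}\\
\Phi\tau+\Psi\sigma^{-1}=\Phi\tau^{-1}+\Psi\sigma=1.\label{E3}
\end{gather}
A \emph{solution curve} is the smooth projective model $Z$ of an irreducible curve of solutions $(\alpha,\beta,\delta,\sigma,\tau)$ on which $\alpha$ is not constant. Theorem~\ref{formula} will show that these curves parametrize $D_J$. We study them first.

Equation (\ref{E3}) gives $\{\sigma\}=\Phi\{x\}$ and $\{\tau\}=\Psi\{x\}$, and also
\begin{equation}\label{cos}
\begin{gathered}
\Psi(\sigma+\sigma^{-1})=1+\Psi^2-\Phi^2,\qquad \Phi(\tau+\tau^{-1})=1+\Phi^2-\Psi^2,\\
\Phi\Psi(x+x^{-1})=1-\Phi^2-\Psi^2 .
\end{gathered}
\end{equation}
We also have $\{\tau\}^2-\{\sigma\}^2=\{\kappa\}\{x\}$ and $[j]^2-[j']^2=[q][f]$.

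Write $\alpha=z_a+z_a^{-1}$ and $\beta=z_b+z_b^{-1}$, and put $\alpha_k=z_a^k+z_a^{-k}$ and $\beta_k=z_b^k+z_b^{-k}$. By (\ref{E1}),
\begin{equation}\label{lin}
z_a^{l-1}=\Lambda-Uz_a^{-1},\qquad z_b^i=-\Lambda-Wz_b^{-h}.
\end{equation}
Multiplying by the same identities for $z_a^{-1}$ and $z_b^{-1}$, in two ways, we get
\begin{gather}
\Lambda^2+U^2-\Lambda U\alpha=1=\Lambda^2+W^2+\Lambda W\beta_h,\label{quad}\\
U^2=1+\Lambda^2-\Lambda\alpha_{l-1},\qquad W^2=1+\Lambda^2+\Lambda\beta_i.\notag
\end{gather}
With $\Xi=\alpha_{l-1}+\beta_i$, it follows that
\begin{equation}\label{key}
\frac{[q][f]}{[j']^2}=\frac{\Psi^2}{\Phi^2}-1=\frac{U^2}{W^2}-1=-\frac{\Lambda\,\Xi}{W^2}.
\end{equation}

At a point $z\in Z$ write $\ell=-\ord_z$. By (\ref{E1}), $\beta$ is not constant, and $\Lambda$ has poles exactly at the points of the following two types.

\smallskip\noindent
\emph{Type I: $\beta$ has a pole.} Here $\ell(\Lambda)=i\,\ell(\beta)=(l-1)\ell(\alpha)$, and $\ell(U/W)=h\ell(\beta)-\ell(\alpha)=\frac{e}{(l-1)i}\,\ell(\Lambda)$.

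\smallskip\noindent
\emph{Type II: $[h]_\beta=0$.} Here $\ell(W)=\ell(\Lambda)$, and $\ell(U/W)=-\ell(\Lambda)/(l-1)$.

\smallskip
In particular $U/W$, and hence $\delta$, is not constant.

\begin{lem}\label{zeros}
Let $z$ be a point of a solution curve.
\begin{enumerate}
\item If $e\mid l$ and $[q][f]=0$ at $z$, then $\Lambda(z)=0$.
\item If $\Lambda(z)=0$, then $[q][f]=0$ at $z$. If also $\Xi(z)=0$, then $z_b^2$ is a nontrivial root of unity of order dividing $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At $z$ the ratio $W/U$ has a value $\epsilon=\pm1$, so $\Lambda$ is finite. Suppose that $\Lambda(z)\ne0$. From (\ref{quad}) we get
$$U(1-W^2/U^2)=\Lambda\big(\alpha+(W/U)\beta_h\big),$$
so we may take $z_a=-\epsilon z_b^h$ at $z$. Then (\ref{lin}) gives $z_b^i=-z_a^{l-1}$, whence $z_b^{2e}=1$ and $z_a^{2l}=1$. As $\Lambda\neq0$, this forces $z_a^2=1$. Then $z_b^2=1$, because $h$ and $e$ are coprime. Now (\ref{E1}) reads $lh=i+h$, that is $e=0$, a contradiction.

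(2) We have $U^2=W^2=1$ at $z$, so the first claim follows from (\ref{key}). Also $z_a^2$ and $z_b^2$ are nontrivial roots of unity, of orders dividing $l$ and $i+h$. If $\Xi=0$, then $z_a^{2(l-1)}=z_b^{\pm2i}$, so these two orders are equal. They then divide $lh-(i+h)=e$.
\end{proof}

If $r'$ is a slope with $|r'-r|>\frac12$, call $|r'-r|-\frac12$ its \emph{offset}. Its \emph{side} is $+$ if it lies beyond the slope of $\gamma$, and $-$ if it lies beyond that of $\gamma'$. Put
$$\Omega=\frac{(l-1)i}{|e|},\qquad\omega=\frac{\min(j,j')}{|f|}.$$
We name two more types of points: \emph{Type III}, where $\Lambda$ is finite and $\delta$ has a pole, and \emph{Type IV}, where $\Lambda=[q]=0$.

\begin{prop}\label{points}
Let $Z$ be a solution curve.
\begin{enumerate}
\item The points of Types I--III have slopes with the following offsets and sides. The third line occurs only if $e>0$.
$$\begin{array}{lll}
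\text{type}&\text{offset}&\text{side}\\ \hline
\text{I}&\Omega&\operatorname{sign}e\\
\text{II, $\delta$ finite}&l-1&-\\
\text{II, $\delta$ infinite}\quad&l-1+\omega\quad&-\\
\text{III}&\omega&-\operatorname{sign}e
\end{array}$$
\item The points of Type IV have slope $r$. At each of them $\kappa=\pm1$, $\ord\sigma=\pm1$, and $\eta=\{\kappa\}(\sigma+\sigma^{-1})$ takes a finite real value. There is such a point with $\eta\ne0$.
\item At every other point, $\sigma$ or $\tau$ is finite and nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\nu=\ell(\Psi/\Phi)=\ell(U/W)=\ell([j]/[j'])$, which is nonzero at these points. Let $\nu'=\max(\ell(\Phi),\ell(\Psi))$. If $\delta$ is finite, then $[j]$ or $[j']$ vanishes and $[f]$ does not, so $\nu'=\ell(\Lambda)$. If $\delta$ has a pole, then $\nu=f\ell(\delta)$ and $\nu'=\ell(\Lambda)+\omega|\nu|$. Since $ef<0$, the latter case cannot occur in Type I, and it occurs in Type II only if $e>0$. In Type III, $U$ or $W$ vanishes, so $\Lambda=\pm1$ by (\ref{quad}).

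In every case $\nu'>0$. If $\nu>0$, then (\ref{cos}) shows that the orders of $\sigma,\tau,x$ have absolute values $\nu'$, $\nu'+\nu$, $\nu$. So the slope has offset $\nu'/\nu$ and side $+$. The case $\nu<0$ is symmetric. This gives the table.

(2) The polynomials $[l]$, $[i+h]$ and $[q]$ have simple roots. So (\ref{E1}) and (\ref{key}) express $\alpha,\beta,\delta$ as power series in $\Lambda$. Then $\Phi$ and $\Psi$ have simple zeros in $\Lambda$, and by (\ref{cos}) $\sigma$ and $\tau$ are Laurent series in $\Lambda$ of order $\pm1$. Thus $\Lambda$ is a local parameter on $Z$. By (\ref{cos}) and (\ref{key}),
$$\{\kappa\}=(\Psi^2-\Phi^2)\{x\}=\pm\Lambda\,\Xi\,(1+O(\Lambda)).$$
Hence $\kappa(z)=\pm1$ and $\eta(z)=\pm\Xi[f]/[j]$. This is real because $\alpha,\beta,\delta$ are real at $z$.

For existence, use Lemma~\ref{zeros}. If $|e|=1$, any zero of $[q]$ has $\Lambda=0$ and $\Xi\ne0$. If $|f|=1$, take a point where $z_b^2$ has order $i+h$. There $\Lambda=[q]=0$, and $\Xi\neq0$ because $i+h>|e|$.

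(3) Here $\alpha,\beta,\delta$ are finite. If $[f]\ne0$, then $\Lambda\neq0$, as the point is not of Type IV. If $[f]=0$, then $|e|=1$, so $\Lambda=0$ and $\Xi\neq0$ by Lemma~\ref{zeros}. In that case $\Lambda/[f]$ is finite and nonzero by (\ref{key}). In both cases $\Phi$ and $\Psi$ are finite and not both zero, and (\ref{cos}) applies.
\end{proof}

\begin{thm}\label{formula}
The components of $D_J$ are exactly the images of the solution curves under $(\sigma,\tau)$. Each solution curve is a curve of representations with these eigenvalues.
\end{thm}

\begin{proof}
Let $\rho$ be a curve of representations, and identify group elements with their images. Let $\alpha,\beta,\delta,t$ be the traces of $a,b,d,c$. The function $\kappa$ is not constant. Otherwise we would have a seminorm curve of slope $r$, which forces $\Delta(\mu,r)=1$ because $\mu$ is not a boundary slope \cite{BZ1}, \cite[Theorem 2.5]{NZ}. The presentation gives
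\begin{equation}\label{rel}
a^{l-1}=\gamma'd^j,\quad a^l=d^{-j'}c^{-1},\quad b^i=d^{j'}\gamma^{-1},\quad b^{i+h}=c^{-1}d^{-j},\quad c^{-2}=d^{j'}rd^j .
\end{equation}

Suppose that $t=0$. Then $c^2=-I$ and $r=-d^{-q}$, so $d$ is diagonal. Hence $a^{l-1}=-b^{-i}$ is diagonal. It must be central, or else all the generators would be diagonal. So $\alpha$ and $\beta$ are constant, while the eigenvalue $z_d$ of $d$ is not. The traces of $a^l$ and $b^{i+h}$ are $c_{11}\{z_d^{j'}\}$ and $c_{11}\{z_d^j\}$. Both are constant and $j\ne j'$, so $c_{11}=0$. The image of $\rho$ then normalizes the diagonal group. Since the diagonal element $\mu$ normally generates it, the image is diagonal, a contradiction.

Thus $t\ne0$, and $tc^{-1}=I+c^{-2}$. If $d$ were triangular, (\ref{rel}) would make all the generators triangular. So $d_{12}d_{21}\neq0$. From (\ref{rel}) we obtain
\begin{equation}\label{six}
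\begin{aligned}
ta&=d^{-q}\gamma'^{-1}+\gamma^{-1},& a^{l-1}&=\gamma'd^j,& ta^l&=d^{-j'}+rd^j,\\
tb^h&=\gamma d^{-q}+\gamma',& b^i&=d^{j'}\gamma^{-1},& tb^{i+h}&=d^{-j}+d^{j'}r .
\end{aligned}
\end{equation}
After division by $d_{12}$, the upper right entries of these six matrices are
\begin{equation}\label{entries}
-\tau[q],\quad\tau[j],\quad\kappa[j]-[j'];\qquad-\sigma[q],\quad\sigma[j'],\quad\kappa^{-1}[j']-[j].
\end{equation}
If $[q]=0$, then $a_{12}=0$ and so $[j]=0$, which is impossible. Hence $[q]\ne0$ and $[h]_\beta\ne0$. Comparing entries gives (\ref{E1}) and
$$U[q]=-t[j],\qquad W[q]=-t[j'],\qquad\Lambda[q]=[j']\tau^{-1}-[j]\sigma^{-1}.$$
The first two of these imply (\ref{E2}). The lower left entries give the third again, with $\sigma$ and $\tau$ inverted. Subtracting the two versions gives $[j']\{\tau\}=[j]\{\sigma\}$. So for some function $\phi\ne0$,
\begin{equation}\label{prop}
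[j']=\phi\{\sigma\},\qquad[j]=\phi\{\tau\},\qquad\Lambda[q]=-\phi\{\kappa\}.
\end{equation}
Thus $\Lambda\ne0$. From $[q][f]=\phi^2\{\kappa\}\{x\}$ we get $\phi\{x\}=-[f]/\Lambda$, which is nonzero since $\mu\neq\pm I$. So $\{\sigma\}=\Phi\{x\}$ and $\{\tau\}=\Psi\{x\}$, and this is equivalent to (\ref{E3}).

If $\alpha$ were constant, then so would be $\beta,\delta,t,\Phi,\Psi$. When $\Phi\Psi\neq0$, (\ref{cos}) would make $\sigma$ and $\tau$ constant. When $\Phi\Psi=0$, one of $\gamma,\gamma'$ is central, and taking traces in the first column of (\ref{six}) shows that the other has constant trace. Both are absurd. So $\rho$ lies over a solution curve.

Conversely, let $Z$ be a solution curve. Then (\ref{prop}) holds with $\phi=-[f]/(\Lambda\{x\})$. Put $t=-U[q]/[j]$. Let $\gamma,\gamma'$ be diagonal with eigenvalues $\sigma,\tau$, and let $r=\gamma^{-1}\gamma'$. Choose $d\in SL_2(\C(Z))$ with trace $\delta$, with $d_{12}=1$, and with $\tr(rd^q)=t^2-2$. The last condition is linear in $d_{11}$, with nonzero coefficient $\{\kappa\}[q]$. Put $c^{-1}=(I+d^{j'}rd^j)/t$, so that $c^{-2}=d^{j'}rd^j$. Following (\ref{rel}), define
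$$a_1=\gamma'd^j,\quad a_2=d^{-j'}c^{-1},\quad a_0=a_2a_1^{-1},\qquad b_1=d^{j'}\gamma^{-1},\quad b_2=c^{-1}d^{-j},\quad b_0=b_1^{-1}b_2 .$$
We have $\{\tau\}r-\{\kappa\}\gamma'=\{\sigma\}I$ and $\{\sigma\}r+\{\kappa\}\gamma^{-1}=\{\tau\}I$. Therefore
$$t\{\tau\}a_2-\{\kappa\}a_1=\{\tau\}d^{-j'}+\{\sigma\}d^j,\qquad t\{\sigma\}b_2+\{\kappa\}b_1=\{\sigma\}d^{-j}+\{\tau\}d^{j'},$$
and both right sides are scalar by (\ref{prop}). So the $a_k$ have proportional traceless parts, as do the $b_k$. By (\ref{entries}), the ratios are $1:U:\Lambda$ and $1:W:-\Lambda$. It follows that
$$a_1=\Lambda I-Ua_0^{-1},\qquad b_1=-\Lambda I-Wb_0^{-1}.$$
Taking determinants and comparing with (\ref{quad}) gives $\tr a_0=\alpha$ and $\tr b_0=\beta_h$. Put $a=a_0$, and choose $b$ of trace $\beta$ with $b^h=b_0$. By (\ref{lin}), $a_1=a^{l-1}$ and $b_1=b^i$. In particular $b$ is a word in $b_0$ and $b_1$, so it is defined over $\C(Z)$. The relations of Proposition~\ref{group} now hold. The representation is irreducible, since otherwise $y=1$, whereas $Z$ has points of two different slopes.
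\end{proof}

\begin{lem}\label{avoid}
If $J$ is as in Theorem~\ref{main2}, then for one of the classes $r,\gamma,\gamma'$, every point of $D_J$ at which that class has eigenvalue $\pm1$ has $x=\pm1$.
\end{lem}

\begin{proof}
Consider a point of a solution curve at which $\sigma$ and $\tau$ are finite and nonzero, and $x\ne\pm1$. It is not of any of the Types I--IV, so $\alpha,\beta,\delta,U,W$ are finite there.

If $J=k(l,m,0,p)$ with $(2p-1)\mid l$, then $|f|=1$ and $e\mid l$. Suppose that $\kappa=\pm1$. Then $\Psi^2=\Phi^2\ne0$, so $[q]=0$. Lemma~\ref{zeros} gives $\Lambda=0$, hence $\Phi=0$, a contradiction.

Suppose that $\sigma=\pm1$. Then $\Phi=0$ and $\Psi\ne0$, so $[j']=0$ and $W=0$. Hence $i,j'\ge2$. Setting $c=a$ maps $\pi_1M_J(\gamma)$ onto the noncyclic triangle group
$$\langle a,b,d\mid a^{l+1}=b^i=d^{j'}=ab^hd^q=1\rangle,$$
so $M_J(\gamma)$ is not a lens space. Similarly $\tau=\pm1$ forces $l-1,j\ge2$. Setting $c=b^h$ then maps $\pi_1M_J(\gamma')$ onto the triangle group with orders $l-1$, $i+2h$, $j$.
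\end{proof}

\section{Distinguishing the knots $k(l,m,n,p)$ from each other}\label{distinguish}

\begin{prop}\label{same}
Let $J_1,J_2$ be Eudave-Mu\~noz knots with the same toroidal slope $r$. If $A_{J_1}\mid A_{J_2}$, then $J_1=J_2$.
\end{prop}

\begin{proof}
We use quintuples as in Lemma~\ref{normal}. For either knot put $L=l-1$ and $\chi=h/|e|$. By (\ref{adm}),
\begin{equation}\label{omega}
\omega=\chi-\tfrac12\pm\tfrac1{2|ef|}\le\chi,\qquad\Omega=L^2\chi-L\operatorname{sign}e .
\end{equation}
If $e<0$, then $\Omega>\max(L,\omega)$. If $e>0$, then $L\ge2$, and either $\chi\ge2$, or $\chi\geq\frac43$ and $\chi>\omega$. In both cases $\Omega>L+\omega$.

Every solution curve has a pole of $\beta$ and a pole of $\delta$, and it has points of Type II exactly when $h\ge2$. So $\Omega$ is the largest offset on every component of $D_J$. Call its side \emph{near} and the other side \emph{far}. By Proposition~\ref{points}, every component is as follows.
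\begin{itemize}
\item[(A)] If $e<0$ and $h\ge2$, the near offsets are $\Omega$ and $L$, and the only far offset is $\omega$.
\item[(B)] If $e<0$ and $h=1$, the only near offset is $\Omega=l(l-1)$, and the only far offset is $\omega\le1$.
\item[(C)] If $e>0$, the only near offset is $\Omega$. The far offsets lie in $\{L,\omega,L+\omega\}$. They include $L$ or $L+\omega$, and they include $\omega$ or $L+\omega$.
\end{itemize}
The two knots share a component, so they have the same $\Omega$ and fall under the same case. In cases (A) and (B) they also have the same $L$ and $\omega$. We show that this holds in case (C) too.

In case (C) the set of far offsets of the whole of $D_J$ is
$$\mathcal S=\{L,\omega,L+\omega\}\ \text{ if }j\ge2,\qquad\mathcal S=\{\omega,L+\omega\}\ \text{ if }j=1.$$
Indeed, (\ref{E2}) is a fiber product. So any zero of $U/W$ on the curve (\ref{E1}) can be paired, on some solution curve, with any zero of $[j]/[j']$. Since $j<j'$, the latter function vanishes at $\delta=\infty$, and it has a finite zero exactly when $j\ge2$. The former vanishes at the points of Type II. It also vanishes at $z_a=\exp(\pi\sqrt{-1}/L)$, $z_b=\exp(\pi\sqrt{-1}/(i+2h))$, where $\Lambda=-1$. Theorem~\ref{formula} now gives $\mathcal S$.

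Use subscripts for the two knots. We have $\mathcal S_1\subset\mathcal S_2$, and $\mathcal S_1$ contains $\omega_2$ or $L_2+\omega_2$. So $\omega_1$ is an integer if and only if $\omega_2$ is. If they are not integers, or if $\omega_2=1$, then $\{\omega_1,L_1+\omega_1\}=\{\omega_2,L_2+\omega_2\}$, and we are done.

Otherwise $\omega_1,\omega_2$ are integers at least $2$, and $L_1,\omega_1\in\{L_2,\omega_2\}$. Suppose that $(L_1,\omega_1)\ne(L_2,\omega_2)$, and write $\{L_2,\omega_2\}=\{u,v\}$ with $2\le u<v$. Since $L_1+\omega_1\in\mathcal S_2$, either $(L_1,\omega_1)=(\omega_2,L_2)$, or $(L_1,\omega_1)=(u,u)$ and $v=2u$. By (\ref{omega}), $\Omega$ lies in the interval
$$I(L,\omega)=[L^2\omega-L,\ L^2(\omega+1)-L].$$
But $I(v,u)$ lies strictly above $I(u,v)$, because $(uv-1)(v-u)>u^2$. Also $I(u,2u)$ lies strictly above $I(u,u)$. This contradicts $\Omega_1=\Omega_2$.

So the two knots have the same $l$, $\omega$, $\Omega$ and sign of $e$. Now $\omega$ determines the coprime pair $(j,j')$, and $\Omega$ determines $e/i$ and hence the coprime pair $(h,i)$. The knot groups are therefore isomorphic. By Mostow--Prasad rigidity and \cite{GL2}, $J_1$ is $J_2$ or its mirror image. The mirror image has toroidal slope $-r\neq r$.
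\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{proof3}

By Theorem~\ref{formula} and Proposition~\ref{points}, every component of $D_J$ has a point of slope $r$. As $D_K\subset D_J$ is nonempty, $r$ is a boundary slope of $K$. So $K$ is not a torus knot, and it is hyperbolic. Let $N=M_K(r)$.

\begin{lem}\label{nonhyp}
The manifold $N$ is not hyperbolic.
\end{lem}

\begin{proof}
Suppose that it is. Lift its holonomy to $SL_2(\C)$, and regard the lift as a representation $\rho_0$ of $\pi_1M_K$. The element $\rho_0(\mu)$ is nontrivial, hence loxodromic.

By Weil rigidity $H^1(N;\mathrm{Ad}\,\rho_0)=0$. So a class in $H^1(M_K;\mathrm{Ad}\,\rho_0)$ is determined by its value on $r$. That value commutes with $\rho_0(\mu)$, so it is determined by the derivative of $\kappa$. Combined with Thurston's dimension bound \cite[Proposition 3.2.1]{CS}, this shows that the character of $\rho_0$ is a smooth point of a curve of characters, with local parameter $\kappa-1$.

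Adjoin $x$ and $y$ to the function field of this curve. We obtain a curve of representations $Z$ with an $r$-point $z_0$ over $\rho_0$, and $|V(z_0)|=\vol N$. Let $D$ be the smooth projective model of its image, and $\pi\colon Z\to D$ the induced map.

Since $D_K\subset D_J$, some solution curve $Z_J$ for $J$ also maps onto $D$. All $r$-points of $Z_J$ are simple, by Proposition~\ref{points}. The graph manifold $M_J(r)$ has zero simplicial volume. So by Proposition~\ref{gap}, the volume function $V_J$ of $Z_J$ vanishes at all its $r$-points. By (\ref{schlafli}), $V-V_J$ is constant on a common branched cover of $Z$ and $Z_J$ over $D$. Therefore
\begin{equation}\label{constant}
V(z)=V(z_0)=\pm\vol N\qquad\text{at every $r$-point $z$ of $Z$.}
\end{equation}

Let $z$ be a point with $\pi(z)=\pi(z_0)$. It is an $r$-point with $\ord_z\sigma=0$. By (\ref{constant}), Proposition~\ref{gap} and Mostow rigidity, the character at $z$ is that of $\rho_0$ or of its twist by the sign character. The value of $x$ excludes the twist, so $z=z_0$. Also $\pi$ is unramified at $z_0$, because $\kappa-1$ is a local parameter. Thus $\pi$ is an isomorphism.

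By Proposition~\ref{points}(2), $Z_J$ has an $r$-point with $\ord\sigma=\pm1$. Its image in $D=Z$ is then a simple $r$-point with $\ord\sigma=\pm1$. By Proposition~\ref{gap}, $|V|<\vol N$ there. This contradicts (\ref{constant}).
\end{proof}

Since $r$ is a boundary slope with $\Delta(r,\mu)=2$, the manifold $N$ is Haken by \cite[Theorem 2.0.3]{CGLS} and \cite{GL1}. It has finite first homology and is not hyperbolic, so it is toroidal. By Theorem~\ref{GL}, $K$ is an Eudave-Mu\~noz knot with toroidal slope $r$. Proposition~\ref{same} gives $K=J$. \qed

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{proof12}

\begin{lem}\label{winding}
Let $J$ be an Eudave-Mu\~noz knot, and let $K$ be a satellite with $A_K\mid A_J$. If a companion $C$ of $K$ has winding number $w>0$, then $w=1$ and $A_C\mid A_J$.
\end{lem}

\begin{proof}
Let $\zeta=\exp(\pi\sqrt{-1}/w)$. Since $D_C$ is invariant under $x\mapsto-x$, the curve in Lemma~\ref{sat} is a nonempty union of components of $D_J$ that is invariant under $(x,y)\mapsto(\zeta x,y)$. For some integer $s$ this map multiplies $\sigma,\tau,\kappa$ by $\zeta^s,\zeta^{1-s},\zeta^{1-2s}$.

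Take a point of slope $r$ on this curve with $\eta\ne0$. Its image also has slope $r$, so Proposition~\ref{points}(2) applies to both points. The values of $\kappa$ give $\zeta^{1-2s}=\pm1$. The value of $\eta$ is then multiplied by $\pm\zeta^{\pm s}$ and remains real, so $\zeta^{2s}=1$. Hence $\zeta^2=1$ and $w=1$. Lemma~\ref{sat} now gives $A_C\mid A_J$.
\end{proof}

We recall some facts about a fibred satellite $K$ with companion $C$ and pattern knot $P$. The knots $C$ and $P$ are fibred, the winding number $w$ is nonzero, and $\Delta_K(t)=\Delta_C(t^w)\Delta_P(t)$ \cite{BuZ}. If $w=1$, then $P$ is nontrivial \cite{HMS}.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main3} it is enough to show that $K$ is not a satellite. If it is, choose a companion $C$ that is not a satellite. By Lemma~\ref{winding} and Theorem~\ref{main3}, $w=1$ and $C=J$. Then $g(K)=g(J)+g(P)>g(J)$, a contradiction. The last assertion follows because $J$ is fibred and knot Floer homology detects genus and fibredness \cite{OS,Gh,Ni}.
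\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemmas~\ref{avoid} and~\ref{instanton}, every nontrivial knot whose $A$-polynomial divides $A_J$ is fibred and has Alexander polynomial $1-t+O(t^2)$. Let $K$ be such a knot, and suppose that it is a satellite. By Lemmas~\ref{winding} and~\ref{sat}, $w=1$, and both $A_C$ and $A_P$ divide $A_J$. Both $C$ and $P$ are nontrivial. Hence
$$\Delta_K(t)=\Delta_C(t)\Delta_P(t)=1-2t+O(t^2),$$
a contradiction. So $K$ is not a satellite, and $K=J$ by Theorem~\ref{main3}.
\end{proof}

\end{document}
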